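\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\Large \bf A short proof of the maximal 2-cut property for three-dimensional colored triangulations built from balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Three-dimensional colored triangulations are assembled from colored building blocks, much as combinatorial maps are assembled from polygons. Bonzom proved that when the number of edges is as large as possible for the given blocks, every block homeomorphic to a ball is attached to the others through 2-edge-cuts of the dual graph, in optimal positions, whatever the topology of the other blocks. The original proof is a long case analysis. We give a short one, in which the induction runs over possibly disconnected blocks and a single count of bicolored paths replaces the cases. We also recover the two companion theorems: the description of the maximizers when at most one block is not a ball, and the fact that they are 3-spheres when all blocks are balls.
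\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

Among the connected surfaces that can be glued from a given collection of polygons, the spheres have the most vertices. This consequence of Euler's formula singles out planar maps by a purely combinatorial criterion, and the criterion makes sense in higher dimensions. In dimension three, one fixes a collection of building blocks and asks which gluings have the most edges.

{\bf Colored triangulations} are well suited to this question, because they are encoded by edge-colored graphs \cite{Survey}. They also index the expansions of tensor integrals \cite{Uncoloring}. Gurau bounded their number of edges linearly in their number of tetrahedra \cite{Gurau}, and the bound is attained only by the melonic family \cite{Melons}. The role of polygons is played by {\bf colored building blocks}, whose dual graphs are called {\bf bubbles}. A block is a ball exactly when its bubble is planar. The maximizers were first determined for melonic bubbles \cite{Uncoloring}, for the non-planar bubble $K_{3,3}$ \cite{Walsh} and for the octahedron \cite{Octahedra}.

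Bonzom then treated all planar bubbles \cite{Bonzom}; see also the memoir \cite{Memoir}. We reprove his three theorems in full.
\begin{itemize}
\item {\bf Theorem \ref{thm:Main}}, the main one, states that in a maximizer every planar bubble has the maximal 2-cut property. Nothing is assumed about the other bubbles.
\item {\bf Theorem \ref{thm:AllButOne}} characterizes the maximizers and gives their number of edges when at most one bubble is non-planar.
\item {\bf Theorem \ref{thm:Sphere}} states that the maximizers are 3-spheres when all bubbles are planar.
\end{itemize}
These results have found a use in the study of large $N$ factorization for random tensors. Factorization fails in general \cite{GJS}, but Carrozza, Chevrier and Lionni deduced from \cite{Bonzom} that it holds for planar invariants \cite{CCL} (see also the account in \cite{Smith}).

Several ingredients of our proof come from \cite{Bonzom}: flips, contractions, the exclusion of 4-edge-cuts, the choice of a face of length at most four, and the idea of performing two flips around a face of length four. We prove what we need about them. Most of the work in \cite{Bonzom} goes into controlling the effect of those two flips. The argument there branches according to how the four edges leaving the face are distributed among the edge-cuts, and according to whether a contraction disconnects the bubble or the graph. It also needs boundary bubbles and the list of bubbles with six vertices. Two changes remove all of this.
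\begin{itemize}
\item We prove the theorem for a {\bf union of planar bubbles}, treated as one piece as far as connectivity is concerned. It then no longer matters whether a contraction disconnects anything. This notion of connectivity is familiar from cumulants of products of tensor invariants; see for instance \cite{Smith}.
\item We look at the {\bf bicolored paths of the color which is absent from the face}. In a minimal counterexample, none of them leaves from the face and returns to it. At least half of the edges of each cut therefore avoid the face, and the flips do not touch them.
\end{itemize}
The proof of Theorem \ref{thm:Sphere} becomes shorter too. A counting bound noted by Gurau, Joos and Sudakov \cite{GJS} shows that the last and longest case considered in \cite{Bonzom} never occurs.

Section \ref{sec:Setting} sets up the problem in terms of graphs. Section \ref{sec:Tools} contains three elementary lemmas, and Section \ref{sec:Planar} proves the theorems. Theorems \ref{thm:Main} and \ref{thm:AllButOne} use no outside result except Euler's formula. Theorem \ref{thm:Sphere} also uses two classical topological moves, stated in Section \ref{sec:Topology}.

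%%%%%%%%%%%%%%%%%%%%%%%
\section{Colored triangulations and their dual graphs} \label{sec:Setting}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Colored graphs and bubbles}

\begin{definition}[Colored graphs and bubbles]
A {\bf colored graph} is a finite bipartite multigraph, with white and black vertices, in which every vertex meets exactly one edge of each color $0,1,2,3$. It need not be connected. An edge of color $c$ is called a $c$-edge. The {\bf bubbles} are the connected components that remain when the 0-edges are deleted, and the {\bf faces} of a bubble are its bicolored cycles.
\end{definition}

A colored graph represents a triangulation as follows \cite{Survey}. Take a tetrahedron for each vertex, and color its triangles $0,1,2,3$. For each $c$-edge, identify the triangles of color $c$ of the two tetrahedra at its ends, respecting the colors of the adjacent triangles. The edges of the triangulation then correspond to the bicolored cycles of the graph. As in \cite{Bonzom}, bipartiteness restricts us to orientable triangulations.

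Filling each face of a bubble with a disc gives a closed surface, and the building block dual to the bubble is the cone over that surface. The bubble is {\bf planar} if the surface is a sphere, that is, if the block is a ball. Equivalently, the bubble can be drawn on the sphere without crossings, with the colors $1,2,3$ in clockwise order at white vertices and in counterclockwise order at black vertices. The regions of such a drawing are bounded by the faces.

\subsection{Counting bicolored cycles}

A {\bf rewiring} of $G$ is a colored graph with the same white and black vertices and the same edges of colors $1,2,3$. Let $C_0(G)$ be the total number of cycles of $G$ with colors $\{0,c\}$, for $c=1,2,3$. The number of edges of the triangulation is $C_0(G)$ plus the total number of faces of the bubbles, and rewiring does not change the second term.

\medskip
{\bf The problem.} Call $G$ {\bf maximal} if it is connected and no connected rewiring of $G$ has a larger value of $C_0$. We want to describe the maximal graphs. They are dual to the triangulations with the most edges for prescribed building blocks.
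\medskip

A {\bf pairing} of a bubble $B$ is a colored graph whose only bubble is $B$. We write $C_1(B)$ for the largest value of $C_0$ over the pairings of $B$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Flips, branches and contractions} \label{sec:Tools}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Flips}

\begin{definition}[Flips]
Let $v\bar x$ and $x\bar v$ be distinct edges of the same color, with $v$ and $x$ white. To {\bf flip} them is to replace them with edges $v\bar v$ and $x\bar x$ of that color. When the color is 0, we call this the {\bf flip at $(v,\bar v)$}. It is defined for any white $v$ and black $\bar v$ which are not joined by a 0-edge.
\end{definition}

Let $I(v,\bar v)$ be the set of colors $c\in\{1,2,3\}$ such that $v$ and $\bar v$ lie on the same $\{0,c\}$-cycle. It contains the color of every edge of a bubble which joins $v$ to $\bar v$.

\begin{lemma} \label{lem:Flip}
The flip at $(v,\bar v)$ changes $C_0$ by $2|I(v,\bar v)|-3$.
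\end{lemma}

\begin{proof}
Orient the $\{0,c\}$-cycles so that 0-edges go from white to black. The flip exchanges the heads of two 0-edges. It splits their cycle in two if $c\in I(v,\bar v)$, and merges their two cycles otherwise.
\end{proof}

Flipping a $c$-edge of a graph $G_1$ with a $c$-edge of a disjoint graph $G_2$ produces a {\bf $c$-sum} of $G_1$ and $G_2$. Every edge lies on a cycle, so deleting a single edge never disconnects a component. A sum therefore merges one component of $G_1$ with one component of $G_2$. By Lemma \ref{lem:Flip}, a 0-sum $G$ satisfies
\begin{equation} \label{Sum}
C_0(G)=C_0(G_1)+C_0(G_2)-3.
\end{equation}

\subsection{Branches and strands}

\begin{definition}[Branches, legs and optimal pairs]
Let $B$ be a union of bubbles of $G$. The {\bf branches} at $B$ are the connected components of the graph obtained from $G$ by deleting the vertices of $B$. The {\bf legs} of a branch are the 0-edges which join it to $B$, and its {\bf feet} are the ends of those edges in $B$.

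The graph $G$ is {\bf anchored} at $B$ if every branch has a leg, or equivalently if every component of $G$ meets $B$. The pair $(G,B)$ is {\bf optimal} if $G$ is anchored at $B$ and no rewiring anchored at $B$ has a larger value of $C_0$.
\end{definition}

When $B$ is a single bubble, anchored means connected. In that case $(G,B)$ is optimal if and only if $G$ is maximal.

Fix a color $c\in\{1,2,3\}$. Enter a branch through a leg, and follow the colors $c$ and $0$ alternately until you leave it through another leg. We call this path a {\bf $c$-strand}. It begins and ends with a 0-edge, so it has odd length and joins a white foot to a black foot. Thus a branch has an even number $2k$ of legs, and for each $c$ its $k$ strands of color $c$ match its white feet with its black feet. If a $c$-strand joins $v$ to $\bar v$, then $c\in I(v,\bar v)$.

Suppose that a branch has exactly two legs. Flipping them replaces the branch with a 0-edge between its feet, and closes the branch up into a separate connected graph $G_2$. We say that the remaining graph $G_1$ is obtained by {\bf pruning} the branch. The other branches are unchanged, and $G$ is a 0-sum of $G_1$ and $G_2$.

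\begin{lemma} \label{lem:Sum}
Let $G$ be a 0-sum of $G_1$ and a connected graph $G_2$, and let $B$ be a union of bubbles of $G_1$. If $(G,B)$ is optimal, so is $(G_1,B)$. In particular, if a maximal graph is a 0-sum of two connected graphs, then both are maximal.
\end{lemma}

\begin{proof}
A rewiring of $G_1$ is anchored at $B$ if and only if its 0-sums with $G_2$ are. Hence $G_1$ is anchored, and by \eqref{Sum} a better anchored rewiring of $G_1$ would give a better anchored rewiring of $G$. For the last statement, take $B$ to be a single bubble in either summand.
\end{proof}

\subsection{Contractions}

\begin{definition}[Folded edges and contractions]
A 0-edge $e$ with ends $v,\bar v$ is {\bf folded} if $v$ and $\bar v$ are also joined by an edge of another color. The {\bf contraction} $G/e$ is obtained by deleting $v$ and $\bar v$ and, for each color $c$ which does not join $v$ to $\bar v$, adding a new $c$-edge between their two neighbors along the color $c$. If $v$ and $\bar v$ lie in a union of bubbles $B$, the other vertices of $B$ form a union of bubbles of $G/e$, denoted $B/e$.
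\end{definition}

\begin{lemma} \label{lem:Contraction}
Let $(G,B)$ be optimal, and let $e$ be a folded edge with its ends in $B$. Then $(G/e,B/e)$ is optimal and has the same branches and legs. If the bubbles of $B$ are planar, so are those of $B/e$.
\end{lemma}

\begin{proof}
Contraction is a bijection from the rewirings of $G$ which contain $e$ to the rewirings of $G/e$. It does not affect branches or legs. For each color $c$, it destroys the $\{0,c\}$-cycle through $e$ if a $c$-edge is parallel to $e$, and only shortens that cycle otherwise. So it lowers $C_0$ by an amount which does not depend on the rewiring. This proves optimality.

For planarity, say that $e$ is parallel to a 1-edge. The cyclic orders at the two ends of this edge are opposite. Hence the 2-edges at these ends lie on one side of it, and the 3-edges on the other. After erasing the 1-edge, we can draw each new edge on its own side. This creates no crossing and preserves the cyclic orders at the remaining vertices.
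\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal graphs with planar bubbles} \label{sec:Planar}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The maximal 2-cut property}

\begin{lemma} \label{lem:Euler}
A planar bubble with $2n$ vertices has $n+2$ faces, and one of them has length 2 or 4.
\end{lemma}

\begin{proof}
There are $3n$ edges, so Euler's formula gives $n+2$ faces. Their lengths are even and add up to $6n<6(n+2)$.
\end{proof}

\begin{definition}[Maximal 2-cut property \cite{Bonzom}]
A bubble $B$ of a connected colored graph has the {\bf maximal 2-cut property} if every branch at $B$ has exactly two legs, and the pairing of $B$ obtained by pruning all the branches has $C_0=C_1(B)$.
\end{definition}

In other words, there is a maximal pairing of $B$ in which each pair of vertices is, in the graph, either joined by a 0-edge or incident to a 2-edge-cut made of 0-edges.

\subsubsection{One planar bubble among arbitrary bubbles}

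\begin{theorem} \label{thm:Main}
In a maximal colored graph, every planar bubble has the maximal 2-cut property.
\end{theorem}

\begin{proof}
We prove the following claim.
\begin{quote}
\emph{If $(G,B)$ is optimal and $B$ is a union of planar bubbles, then every branch at $B$ has exactly two legs.}
\end{quote}
The theorem follows by taking $B$ to be a single bubble: by Lemma \ref{lem:Sum}, pruning the branches one after the other leaves a maximal pairing of $B$.

Suppose that the claim fails, and let $(G,B)$ be a counterexample with as few vertices as possible.

\begin{description}[wide]
\item[Step 1. Reductions] Every branch has at least four legs, and no 0-edge with its ends in $B$ is folded. Otherwise, pruning (Lemma \ref{lem:Sum}) or contracting (Lemma \ref{lem:Contraction}) would give a smaller counterexample.

\item[Step 2. One flip] A flip at two vertices of $B$ removes at most two legs, and no edge inside a branch. By Step 1 the graph stays anchored, so $C_0$ cannot increase. Lemma \ref{lem:Flip} gives
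\begin{equation} \label{AtMostOne}
|I(v,\bar v)|\leq 1\qquad\text{for all white $v\in B$ and black $\bar v\in B$ not joined by a 0-edge.}
\end{equation}
Adjacent vertices of $B$ are never joined by a 0-edge, again by Step 1. Hence
\begin{equation} \label{Adjacent}
I(v,\bar v)=\{c\}\qquad\text{whenever $v\bar v$ is a $c$-edge of $B$.}
\end{equation}

It follows from \eqref{AtMostOne} that \emph{every branch has at least six legs}. Indeed, there are only two ways to match two white feet with two black feet. In a branch with four legs, some two feet would thus be joined by strands of two different colors.

It follows from \eqref{Adjacent} that $B$ has no face of length 2. By Lemma \ref{lem:Euler} it has a face $Q$ of length 4. We may assume that $Q$ consists of the 1-edges $v\bar v$, $w\bar w$ and the 2-edges $v\bar w$, $w\bar v$, with $v$ and $w$ white.

\item[Step 3. Legs which avoid the face] Each white vertex of $Q$ is joined to each black vertex of $Q$ by an edge of color 1 or 2. By \eqref{Adjacent}, no 3-strand has both of its ends in $Q$. Every branch has at least three 3-strands, so \emph{every branch has at least three feet outside $Q$}.

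\item[Step 4. Two flips] Flip at $(v,\bar v)$. By \eqref{Adjacent} and Lemma \ref{lem:Flip}, this lowers $C_0$ by one. The 0-edges at $w$ and $\bar w$ are untouched, since by Step 1 no 0-edge joined two vertices of $Q$. Now $w$ and $\bar w$ are joined by a 1-edge, and also by the path $w\,\bar v\,v\,\bar w$ with colors $2,0,2$. The flip at $(w,\bar w)$ therefore raises $C_0$ by at least one. The resulting graph $G'$ has $C_0(G')\geq C_0(G)$.

The only edges of $G$ that were removed are the four 0-edges at $Q$. So each branch of $G'$ is a union of branches of $G$, and has at least three legs by Step 3. In particular $G'$ is anchored at $B$, hence $(G',B)$ is optimal, and it is again a counterexample with as few vertices as possible. But its 0-edge $v\bar v$ is folded, which contradicts Step 1. \qedhere
\end{description}
\end{proof}

\subsubsection{Graphs with at most one non-planar bubble}

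\begin{theorem} \label{thm:AllButOne}
Let $G$ be a connected colored graph with bubbles $B_1,\dotsc,B_m$, at most one of which is non-planar. Then $G$ is maximal if and only if all its bubbles have the maximal 2-cut property. In that case
\begin{equation} \label{Value}
C_0(G)=3+\sum_{i=1}^m\bigl(C_1(B_i)-3\bigr).
\end{equation}
\end{theorem}

This extends to planar bubbles what Gurau's universality theorem \cite{Universality} gives for melonic ones in dimension three. As in \cite{Bonzom}, it is a formal consequence of Theorem \ref{thm:Main}.

\begin{proof}
Suppose that $G$ is a 0-sum of connected graphs $G_1$ and $G_2$, and let $B$ be a bubble of $G_1$. The sum either turns a 0-edge with both ends in $B$ into a two-legged branch with the same feet, or enlarges one branch at $B$ without changing its feet. Hence $B$ has the maximal 2-cut property in $G$ if and only if it has it in $G_1$. The same holds for $G_2$.

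We now prove two statements by induction on $m$. Both hold by definition for $m=1$.
\begin{itemize}
\item \emph{If $G$ is maximal, all its bubbles have the property.} For $m\geq2$, some bubble is planar, and it has a two-legged branch by Theorem \ref{thm:Main}. So $G$ is a 0-sum of two connected graphs with fewer bubbles. They are maximal by Lemma \ref{lem:Sum}, and the induction hypothesis applies to them.
\item \emph{If all the bubbles have the property, then \eqref{Value} holds.} For $m\geq2$, there is again a two-legged branch. So $G$ is a 0-sum of two connected graphs, all of whose bubbles have the property. Apply the induction hypothesis and \eqref{Sum}.
\end{itemize}
Applied to a maximal rewiring of $G$, the two statements show that \eqref{Value} is the maximal value of $C_0$. The second statement then gives the converse of the first.
\end{proof}

\subsection{Topology of maximal graphs} \label{sec:Topology}

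Call a connected colored graph a {\bf sphere} if the triangulation it represents is homeomorphic to the 3-sphere. The graph with two vertices is a sphere, since it represents two tetrahedra with their boundaries identified. We use two classical facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} \emph{Cancellation of a 2-dipole} \cite{FG}, \cite[Section 5]{GM}. Let $G$ be connected, and let $e$ be a 0-edge parallel to a 1-edge. If the ends of $e$ lie on different $\{2,3\}$-cycles, then $G/e$ is connected and represents the same space as $G$.
\item\label{T2} \emph{Connected sums} \cite{Survey}. For any color $c$, a $c$-sum of two spheres is a sphere. Geometrically, slitting a 3-sphere along a triangle gives a ball, and the sum joins two such balls along their boundaries.
\end{enumerate}

The next proposition covers maximal pairings of a planar bubble. As before, the induction is easier when several bubbles are allowed.

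\begin{proposition} \label{prop:Pairings}
Let $G$ be a colored graph whose bubbles are planar, and suppose that $G$ maximizes $C_0$ among all its rewirings, connected or not. Then each component of $G$ has a single bubble and is a sphere.
\end{proposition}

\begin{proof}
The hypothesis says that $(G,B)$ is optimal, where $B$ is the union of all the bubbles. We use induction on the number $2n$ of vertices. There is nothing to prove for $n=0$.

\begin{description}[wide]
\item[There is a folded edge] Following \cite{GJS}, let $G_c$ be the rewiring in which every 0-edge is parallel to a $c$-edge. Then $C_0(G_c)$ is $n$ plus the number of faces which use the color $c$. There are more than $n$ faces by Lemma \ref{lem:Euler}, and each uses two colors. Therefore
\begin{equation}
3\,C_0(G)\geq C_0(G_1)+C_0(G_2)+C_0(G_3)>3n+2n .
\end{equation}
The cycles counted by $C_0(G)$ have total length $6n$, so their average length is less than $18/5$. One of them has length 2, and thus contains a folded edge $e$. Say that $e$ is parallel to the 1-edge $v\bar v$.

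\item[Reduction to one bubble] By Lemma \ref{lem:Contraction}, the induction hypothesis applies to $G/e$. Two vertices in the same bubble of $G/e$ are in the same bubble of $G$. Hence no 0-edge of $G$ joins different bubbles, and each component of $G$ has a single bubble. The components which do not contain $e$ are components of $G/e$, so they are spheres. We may therefore assume that $G$ is connected, with a single bubble $B$.

\item[Undoing the contraction] If $v$ and $\bar v$ lie on different $\{2,3\}$-faces, then $G$ is a sphere by \ref{T1}.

Suppose that they lie on the same one. In the drawing of $B$, take the simple closed curve which follows the 1-edge from $v$ to $\bar v$ and returns through the region bounded by that face. It separates the 2-edges at $v$ and $\bar v$ from the 3-edges at $v$ and $\bar v$, and it meets no other part of $B$. The new edges of $G/e$, of which there are at most two, thus lie in different bubbles. By the induction hypothesis they lie in different components of $G/e$, and these components are spheres. Every component of $G/e$ contains a new edge, because $G$ is connected.

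Now start from the graph with the two vertices $v,\bar v$. For each new edge, of color $c$, take the $c$-sum with the component containing it, along that edge. The result is $G$, which is a sphere by \ref{T2}. \qedhere
\end{description}
\end{proof}

\begin{theorem} \label{thm:Sphere}
A maximal colored graph whose bubbles are all planar represents the 3-sphere.
\end{theorem}

\begin{proof}
We use induction on the number of bubbles. If there is only one, all rewirings are connected and Proposition \ref{prop:Pairings} applies. Otherwise, by Theorem \ref{thm:Main} and Lemma \ref{lem:Sum}, the graph is a 0-sum of two maximal graphs with fewer bubbles. Both are spheres, and \ref{T2} concludes the proof.
\end{proof}

\end{document}
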